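\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[bookmarks=false,colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{booktabs}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ch}{{\cal C}}
\newcommand{\Bin}{B_{\rm in}}
\newcommand{\Bout}{B_{\rm out}}
\newcommand{\bR}{{\bf R}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An Exact RG Network for Computing the Bott Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern number of a disordered two-dimensional lattice, as defined by the Bott index, can be computed exactly by repeatedly halving the lattice. We construct a local renormalization-group (RG) map, which requires no training, and a base solver that reads the index from the coarsest lattice. The result is correct for every sample on which the index is defined, with no assumption of a bulk gap or of localization. For an $n\times n$ lattice the cost is $n^{\omega}$ operations, up to logarithms of the size and of the condition number, where $\omega\le3$ is the exponent of matrix multiplication. Existing exact methods need $n^{2\omega}$, so with ordinary multiplication the scaling drops from $n^6$ to $n^3$. We also prove that every exact local network must increase its number of channels at essentially the same rate as ours, and that a smaller runtime exponent would carry over to the signature of dense matrices.
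\end{abstract}
\maketitle

\section{Introduction}
Topological phases are labeled by integers that survive disorder, the best known being the Chern number of the quantum Hall effect~\cite{TKNN}. Without translation symmetry, these integers have to be extracted in real space. A standard tool for this purpose is the Bott index of Loring and Hastings~\cite{LH}, which assigns an integer to a single finite sample with periodic boundary conditions. It agrees with the Chern number in large gapped systems~\cite{HL,Toniolo}, and it is routinely used to map out disorder-driven transitions, where no bulk gap is available~\cite{LH,Review}.

The drawback of the Bott index is its cost. For an $n\times n$ lattice, one diagonalizes the Hamiltonian and then finds all eigenvalues of a second dense matrix, which takes ${\cal O}(n^6)$ operations. Merely writing down the Fermi projector takes $n^4$. Loring~\cite{Guide} identified the reliance on dense matrices as the main limitation of the index, and named two obstacles to a sparse method: flattening the spectrum without a true gap, and evaluating the trace of a matrix logarithm. The faster methods now in use compute other quantities. They include scattering invariants~\cite{Fulga}, the spectral localizer~\cite{Pseudo,LSB,YuanQi}, and Chern markers evaluated with kernel polynomials or tensor networks~\cite{Varjas,Antao}. These identify the phase of a sufficiently large insulator, but they need not reproduce the Bott index of a given sample near a transition or in a metal.

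Margalit, Lesser, Pereg-Barnea, and Oreg~\cite{Margalit} proposed a different route. They trained an ``RG'' neural network to halve a disordered lattice while keeping its Bott index, and iterated it until a small ``base'' network could take over. After training on $8\times8$ lattices, it was correct on 95.60\% of $16\times16$ test samples. The accuracy declined with size, and its fate on larger lattices was left open, partly because exact labels were too expensive. Learned coarse-graining has since reached much larger sizes for percolation~\cite{Alvez}, but we know of no such scheme that is guaranteed to preserve the Bott index.

Here we keep the two-stage architecture of Ref.~\cite{Margalit} and replace both trained blocks by explicit ones. The resulting network makes no errors, however many times the RG map is applied. Its runtime exponent is half that of the dense calculation, as summarized in Table~\ref{tab:compare}. To our knowledge, it is the first algorithm that obtains the Bott index of a general sample in fewer than $n^4$ operations. Its number of channels grows from one step to the next, and we prove that this cannot be avoided.

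Several of our ingredients are well established. Exact decimation of a tight-binding model is an old form of real-space RG~\cite{Aoki}, and the order in which we remove sites is George's nested dissection~\cite{George}. The closest earlier algorithm combines nested dissection with a pole expansion of the Fermi function, and yields the electron density of a two-dimensional metal in about $n^3$ operations~\cite{Poles,SelInv}. That method gives local matrix elements of one projector. The Bott index instead requires the phase of a determinant, \emph{including its multiple of $2\pi$}, for a non-Hermitian product of projectors. Our main new step is to arrange the decimation so that everything it removes is nonsingular throughout a fixed disk of an auxiliary complex parameter. The multiple of $2\pi$ can then be recovered from logarithmically many parameter values.

\begin{table}[b]
\caption{Methods for obtaining the Bott index of an $n\times n$ sample. Logarithmic factors are omitted. Ordinary matrix multiplication corresponds to $\omega=3$.}
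\label{tab:compare}
\begin{tabular}{lcc}
\toprule
Method & Operations & Accuracy\\
\midrule
Dense evaluation~\cite{LH,Guide} & $n^{2\omega}$ & exact\\
Trained RG network~\cite{Margalit} & $n^2$ & 95.60\% at $n=16$\\
This work & $n^{\omega}$ & exact\\
\bottomrule
\end{tabular}
\end{table}

\section{System and base solver}
We consider a Hermitian single-particle or Bogoliubov--de Gennes Hamiltonian $H$ on an $n\times n$ torus, where $n\ge32$ is a power of two. Each site has a fixed number $q$ of orbitals, so $H$ has dimension $N=qn^2$. We assume that $H$ has \emph{range one}, meaning that it only couples sites whose coordinates each differ by at most one. We put the Fermi level at zero and choose units in which $\norm H\le1$ (all norms are operator norms). The matrix elements are otherwise arbitrary. The $p+ip$ superconductor of Ref.~\cite{Margalit}, with disorder of any strength, is an example with $q=2$.

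Let $P$ project onto the negative-energy states, and let $u=e^{2\pi ix/n}$ and $v=e^{2\pi iy/n}$, where $x,y$ are the position operators. With $U=PuP+1-P$ and $V=PvP+1-P$, the Bott index is~\cite{LH}
\begin{equation}
\label{eq:bott}
\Ch=\frac{1}{2\pi}\im\Tr\log W,\qquad W=VUV^\dagger U^\dagger .
\end{equation}
The logarithm is the principal branch, and $\Ch$ is an integer because $\det W=|\det U\det V|^2$. Writing $\sigma$ for the smallest singular value, we define the \emph{margin} of the sample as
\begin{equation}
\label{eq:margin}
\delta=\min\Big\{\sigma(H),\ \min_{0\le z\le1}\sigma\big(1+z(W-1)\big)\Big\}.
\end{equation}
The margin is positive precisely when Eq.~\eqref{eq:bott} is well defined, that is, when no level sits exactly at zero energy and $W$ has no eigenvalue in $(-\infty,0]$. Its inverse is a condition number for the problem. Our main result is the following.

\medskip
\noindent\textbf{Result 1.} \emph{There is a deterministic algorithm which, given only $H$, returns $\Ch$ whenever $\delta>0$. The number of operations it uses is}
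\begin{equation}
\label{eq:cost}
{\cal O}\big(n^{\omega}\log^{3\omega+1}(n/\delta)\big).
\end{equation}

An operation here is an exact arithmetic step, a comparison, or the evaluation of an elementary scalar function. The exponent $\omega$ is any number in $(2,3]$ such that $R\times R$ matrices can be multiplied in ${\cal O}(R^\omega)$ operations. One may take $\omega=2.372$~\cite{Alman}, and a recent preprint reports that any value above $9/4$ is allowed~\cite{NineFourths}. Since $\delta$ enters only through a logarithm, it may be as small as any inverse power of $n$, such as the level spacing of a metal, without affecting the exponent.

It is helpful to view the index as an accumulated phase. For a continuous family of invertible matrices $F(z)$, let $\Phi[F]$ be the total change of $\arg\det F(z)$ as $z$ runs from 0 to 1. The eigenvalues of $1+z(W-1)$ move along straight lines from 1 to those of $W$, so
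\begin{equation}
\label{eq:winding}
2\pi\Ch=\Phi[1+z(W-1)].
\end{equation}

The base solver evaluates $\Phi$ for an analytic family $S(z)$ on a lattice of $32\times32$ coarse sites. Its input consists of the values of $S$ at the $T$ points $z_l=e^{2\pi il/T}$. From these it forms the interpolating polynomial
\begin{equation}
\label{eq:interp}
\tilde S(z)=\sum_{j=0}^{T-1}\tilde S_jz^j,\qquad
\tilde S_j=\frac1T\sum_{l=0}^{T-1}S(z_l)z_l^{-j}.
\end{equation}
Let $K$ be the block companion matrix with first block row $\tilde S_0^{-1}\tilde S_1,\dots,\tilde S_0^{-1}\tilde S_{T-1}$, with $-1$ on the block subdiagonal, and with zeros elsewhere. Block elimination gives
\begin{equation}
\label{eq:companion}
\det\tilde S(z)=\det\tilde S_0\,\det(1+zK).
\end{equation}
If $\tilde S$ is invertible on $[0,1]$, it follows that $\Phi[\tilde S]=\im\Tr\log(1+K)$. This way of locating the zeros of a determinant is familiar from nonlinear eigenvalue problems~\cite{EK}. The matrix $1+K$ takes the place of $W$, and it will have dimension ${\cal O}(n\log^3(n/\delta))$ rather than $qn^2$.

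\section{RG map}
\label{sec:rg}
We now reduce Eq.~\eqref{eq:winding} to a form that the base solver accepts. The construction depends on a resolution $d=2^{-\lambda}$, where the integer $\lambda\ge\log_2N$ will be selected automatically. We set $T=6\lambda$.

The first task is to make the problem local. Let $(g_0,g_1,g_2,g_3)=(1,v,uv,u)$ and $P_j=g_jPg_j^\dagger$. Since $u$ and $v$ commute,
\begin{equation}
\label{eq:loop}
W-1=P_0P_1P_2P_3P_0-P_0^5 ,
\end{equation}
which is essentially the coupling-matrix form of the index~\cite{Coupling}. In Appendix~\ref{app:poles} we give a rational function $r$ with $6\lambda^2$ poles that approximates the step function $\theta$:
\begin{equation}
\label{eq:r}
\begin{aligned}
0\le r(E)\le1&\quad\text{for all real }E,\\
|r(E)-\theta(-E)|\le2d^6&\quad\text{for }d\le|E|\le1 .
\end{aligned}
\end{equation}
With $H_j=g_jHg_j^\dagger$ and $p_j=r(H_j)$, we replace $W-1$ by
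\begin{equation}
\label{eq:D}
D=p_0p_1p_2p_3p_0-p_0^5 .
\end{equation}
Although $D$ is dense, it is built from resolvents of local matrices. By introducing auxiliary orbitals for each resolvent (see Appendix~\ref{app:linear}), we obtain a range-one lattice operator $L(z)$, with $\nu={\cal O}(\lambda^2)$ orbitals per site, such that
\begin{equation}
\label{eq:detL}
\det(1+zD)=\det L(z)/\det L(0).
\end{equation}

The RG map acts on $L(z)$. After $k$ steps, we retain only the grid $\Gamma_k$ of sites for which $x$ or $y$ is divisible by $2^k$. The retained sites in each $2^k\times2^k$ cell form one coarse site. To take the next step we remove $X=\Gamma_k\setminus\Gamma_{k+1}$, which consists of one cross inside each plaquette of the new grid $\Gamma=\Gamma_{k+1}$. Starting from $L^{(0)}=L$, the map is
\begin{equation}
\label{eq:RG}
L^{(k+1)}=L^{(k)}_{\Gamma\Gamma}-L^{(k)}_{\Gamma X}\big(L^{(k)}_{XX}\big)^{-1}L^{(k)}_{X\Gamma}.
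\end{equation}
Different crosses are not coupled, so they can be processed in parallel. The output is again a range-one operator, on a lattice of half the linear size. Each coarse site also stores a real number, initially zero, which plays the role of a free energy. Its new value is the sum of the four old ones and of $\ln|\det L^{(k)}_{XX}|$ for the cross that was removed.

We stop after $k_*=\log_2(n/32)$ steps, and call the final operator $S(z)$ and the total free energy $f(z)$. The compound network is thus
\begin{equation}
H\to L^{(0)}\xrightarrow{\rm RG}L^{(1)}\xrightarrow{\rm RG}\cdots\xrightarrow{\rm RG}S\xrightarrow{\rm base}\Ch ,
\end{equation}
with the $T$ values $z_l$ carried along as separate channels.

Two things could go wrong. The block inverted in Eq.~\eqref{eq:RG} might be singular, and we have discarded the phase of its determinant, which contributes to the index. Both problems are resolved by one estimate. Let $D_\Omega$ be the matrix~\eqref{eq:D} built from the restriction of $H$ to a region $\Omega$. If $\Omega$ fits in a square of side $n/32$, then
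\begin{equation}
\label{eq:small}
\norm{D_\Omega}\le\pi/8
\end{equation}
for \emph{every} $H$ and every $\lambda$ (see Appendix~\ref{app:small}). The reason is that $u$ and $v$ are nearly constant on $\Omega$, so the four $p_j$ nearly coincide. It does not matter that $\Omega$ may have edge states at the Fermi level, because Eq.~\eqref{eq:D} vanishes for equal $p_j$ even when they are not projectors.

As a consequence, every RG step is nonsingular for $|z|\le2$. If $I$ is the set of all removed sites, then $S(z)$ and $G(z)=\Tr\log(1+zD_I)$ are analytic in this disk, and
\begin{equation}
\label{eq:factor}
\det(1+zD)=e^{G(z)}\,\det S(z)/\det S(0).
\end{equation}
Analyticity makes the interpolation~\eqref{eq:interp} converge exponentially in $T$. It also restores the discarded phase. We have $f=\re G+\text{const}$ and $G(0)=0$, so a discrete Hilbert transform of $f$ gives the estimate
\begin{equation}
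\label{eq:hilbert}
\tilde G=\frac2T\sum_{j=1}^{T/2-1}\sum_{l=0}^{T-1}f(z_l)z_l^{-j}
\end{equation}
for $G(1)$. The output of the network is the integer nearest to
\begin{equation}
\label{eq:output}
\frac1{2\pi}\big(\im\tilde G+\Phi[\tilde S]\big).
\end{equation}

It remains to choose the resolution without knowing $\delta$. We evaluate and accept Eq.~\eqref{eq:output} only if
\begin{equation}
\label{eq:tests}
\sigma(H)>d\quad\text{and}\quad\min_{0\le z\le1}\sigma\big(\tilde S(z)\big)>d^2 .
\end{equation}
Both conditions can be checked within the cost~\eqref{eq:cost}. In Appendix~\ref{app:proof} we prove that, once $\lambda$ is at least a constant $\lambda_0$ depending only on $q$, an accepted output is always correct, and that the conditions hold whenever $d<\delta$. The algorithm of Result~1 starts from $\lambda=\max(\lambda_0,\lceil\log_2N\rceil)$ and doubles $\lambda$ until the output is accepted.

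\section{Limits of RG networks}
\label{sec:limits}
The network of Ref.~\cite{Margalit} passes three numbers per site from one RG step to the next. Ours passes ${\cal O}(4^k\lambda^5)$ after $k$ steps. It is natural to ask whether better training could give an exact network of fixed width.

To answer this, consider a general network of integer radius $\rho\ge1$. Its layer $k$ holds $w_k$ real channels on each site of a torus of side $n/2^k$, and layer 0 holds the matrix elements of $H$ attached to each site. The channels at site $\bf x$ of layer $k+1$ are continuous functions of those in layer $k$ within distance $\rho$ of $2{\bf x}$ along each axis. These functions may differ between sites and between layers, and the output is an arbitrary function of the last layer. This class includes iterated convolutional blocks with any weights and any continuous activation.

\medskip
\noindent\textbf{Result 2.} \emph{There are absolute constants $J$ and $c_0>0$ with the following property. If such a network returns $\Ch$ for all $n\times n$ samples with $q=16$ and $\delta\ge c_0n^{-4}$, then}
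\begin{equation}
\label{eq:width}
w_k\ge\frac{4^k}{9J^2}\qquad\text{\emph{whenever}}\quad 6J\rho\,2^k\le n .
\end{equation}

On these samples a single $\lambda={\cal O}(\log n)$ suffices, and our RG map is then a network of the above type with $w_k={\cal O}(4^k\log^5n)$. Its width is therefore optimal up to logarithms. In the worst case, an exact RG can reorganize the data of the sample but cannot substantially compress it.

The proof, given in Appendix~\ref{app:limits}, embeds a dense Hermitian matrix in a lattice so that the Bott index equals its signature, the number of positive minus the number of negative eigenvalues. The same embedding bears on the runtime.

\medskip
\noindent\textbf{Result 3.} \emph{Suppose that $\Ch$ can be computed for $q=16$ in $n^\alpha\log^{{\cal O}(1)}(n/\delta)$ operations, with $\alpha\ge2$. Then, given $\gamma>0$ and a Hermitian $m\times m$ matrix $A$ with $\norm A\le1$ and $\sigma(A)\ge\gamma$, the signature of $A$ can be computed in $m^\alpha\log^{{\cal O}(1)}(m/\gamma)$ operations.}
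\medskip

We know of no algorithm for the dense signature with an exponent below that of matrix multiplication. Any improvement of the exponent in Result~1 would provide one.

\section{Conclusion}
We have constructed an RG map that can be iterated on arbitrarily large disordered lattices without any loss of accuracy in the Bott index. Together with the base solver, it halves the runtime exponent of the exact calculation and removes both obstacles raised in Ref.~\cite{Guide}.

These results are asymptotic, and we have not implemented the algorithm. The constants and logarithmic factors are large, and we do not claim an advantage in running time at the sizes currently simulated. A trained network, or one of the methods of Refs.~\cite{Fulga,Pseudo,Varjas}, remains much cheaper when only the phase of a good insulator is needed. Result~2 is a worst-case statement about 16-orbital models. It does not limit the average accuracy of a narrow network on a particular disorder ensemble, such as that of Ref.~\cite{Margalit}.

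This leaves room for combining the two approaches. One could train a network to compress the matrices $L^{(k)}$ for a given ensemble, using Eq.~\eqref{eq:RG} as an exact target at every scale. How many channels are needed for typical samples at a plateau transition is an open question.

\appendix

\section{Structure of the Auxiliary Lattice}
Throughout Appendices A--C, $a\lesssim b$ means $a\le c\lambda^cb$, with a constant $c$ that depends only on $q$. Since $d=2^{-\lambda}$, any quantity $\lesssim d$ tends to zero as $\lambda$ grows. We fix $\lambda_0$ so that the finitely many such quantities appearing below are less than $1/2$ for $\lambda\ge\lambda_0$. Recall also that $d\le1/N\le2^{-10}$.

\subsection{Pole Expansion}
\label{app:poles}
We apply the trapezoidal rule~\cite{TW} to an integral for the sign function. Let $h=2/\lambda$ and $t_a=(a+\frac12)h$, and define
\begin{equation}
s(E)=\frac h\pi\sum_{a=-3\lambda^2}^{3\lambda^2-1}\frac{d\cosh t_a}{E-id\sinh t_a}.
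\end{equation}
Pairing $t_a$ with $-t_a$ shows that $s(E)=\frac h\pi\sum_a\varphi(t_a)$, where
\begin{equation}
\varphi(t)=\frac{E\,d\cosh t}{E^2+d^2\sinh^2t}.
\end{equation}
Thus $s$ is real and odd, and all terms are positive for $E>0$.

For $E>0$ write $E=d\cosh\beta$, with $\beta\ge0$ if $E\ge d$, and with $\beta=i\vartheta$, $0<\vartheta<\pi/2$, otherwise. Then $\varphi(t)=\frac12[\sech(t+\beta)+\sech(t-\beta)]$, whose Fourier transform is $\pi\cos(\beta\xi)/\cosh(\pi\xi/2)$. By Poisson summation, extending the sum to all integers $a$ gives
\begin{equation}
s_\infty(E)=1+2\sum_{l\ge1}(-1)^l\frac{\cos(2\pi l\beta/h)}{\cosh(\pi^2l/h)}.
\end{equation}
For imaginary $\beta$, this series alternates and its terms decrease in size, so $s_\infty\le1$. For real $\beta$, we use $e^{-\pi^2/h}\le d^7$ to get $|s_\infty-1|\le8d^7\le d^6$. Hence $0\le s\le s_\infty\le1+d^6$ for all $E>0$.

If $d\le E\le1$, then $e^\beta\le2/d$ and $\varphi(t)\le(4/d)e^{-|t|}$. The omitted terms therefore satisfy
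\begin{equation}
s_\infty-s\le\frac{8}{\pi d}e^{-6\lambda}\le d^6,
\end{equation}
so $s\ge1-2d^6$. It follows that
\begin{equation}
r(E)=\frac12-\frac{s(E)}{2(1+d^6)}
\end{equation}
has both properties in Eq.~\eqref{eq:r}.

\subsection{Local Linearization}
\label{app:linear}
We use the standard realization of a rational matrix expression as a block of an inverse~\cite{HMS}. Define
\begin{equation}
Z(H)=1\oplus\bigoplus_a\frac{H-id\sinh t_a}{d\cosh t_a}.
\end{equation}
Let $b_{\rm in}$ be a column of identity blocks, and let $b_{\rm out}$ be the row with first block $\frac12$ and all other blocks $-h/[2\pi(1+d^6)]$. Then $r(H)=b_{\rm out}Z(H)^{-1}b_{\rm in}$. For any Hermitian $H$ with $\norm H\le1$, invertible or not,
\begin{equation}
\norm Z\le1+1/d,\qquad\norm{Z^{-1}}\le\coth(h/2)\le1+\lambda .
\end{equation}

Let $M_1$ be the $5\times5$ block matrix with diagonal blocks $Z(H_0)$, $Z(H_1)$, $Z(H_2)$, $Z(H_3)$, $Z(H_0)$, with $-b_{\rm in}b_{\rm out}$ on the superdiagonal, and with zeros elsewhere. Back substitution gives
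\begin{equation}
b_{\rm out}(M_1^{-1})_{15}\,b_{\rm in}=p_0p_1p_2p_3p_0 .
\end{equation}
Define $M_2$ in the same way with five copies of $Z(H_0)$, and set $M=M_1\oplus M_2$. Let $\Bin$ have $b_{\rm in}$ in the fifth slot of each summand, and let $\Bout$ have $b_{\rm out}$ and $-b_{\rm out}$ in the first slots of $M_1$ and $M_2$, respectively. Then $D=\Bout M^{-1}\Bin$, and we define
\begin{equation}
L(z)=M+z\Bin\Bout .
\end{equation}
This operator has range one and $\nu=10(6\lambda^2+1)q$ orbitals per site. Sylvester's determinant identity gives Eq.~\eqref{eq:detL}. When either inverse exists, the Woodbury identity gives
\begin{align}
L^{-1}&=M^{-1}-zM^{-1}\Bin(1+zD)^{-1}\Bout M^{-1},\nonumber\\
(1+zD)^{-1}&=1-z\Bout L^{-1}\Bin .
\end{align}
The norms of $M^{-1}$, $\Bin$, and $\Bout$ are all $\lesssim1$. For $|z|\le2$ we therefore have $\norm L\lesssim d^{-1}$ and
\begin{align}
\norm{L^{-1}}&\lesssim1+\norm{(1+zD)^{-1}},\label{eq:LfromD}\\
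\norm{(1+zD)^{-1}}&\lesssim1+\norm{L^{-1}}.\label{eq:DfromL}
\end{align}

The matrices $g_j$, $b_{\rm in}$, and $b_{\rm out}$ act within single sites. For any set of sites $\Omega$, the submatrix $L_{\Omega\Omega}$ is thus the same construction applied to $H_{\Omega\Omega}$. In particular, Eqs.~\eqref{eq:detL} and \eqref{eq:LfromD} also hold for the pair $L_{\Omega\Omega}$, $D_\Omega$.

\section{Structure and Cost: RG Map}
\subsection{Small Regions}
\label{app:small}
Let $\Omega$ lie in a square of side $n/32$, and let $\bar g_j$ be the value of $g_j$ at the center of the square. On $\Omega$, the norm $\norm{g_j-\bar g_j}$ is at most $\pi/32$ for $j=1,3$ and at most $\pi/16$ for $j=2$. Put $p=r(H_{\Omega\Omega})$. Equation~\eqref{eq:r} gives $\norm{p-\frac12}\le\frac12$, so
\begin{equation}
\norm{g_jpg_j^\dagger-p}=\norm{[g_j-\bar g_j,\,p-\tfrac12]}\le\norm{g_j-\bar g_j}.
\end{equation}
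All factors in Eq.~\eqref{eq:D} have norm at most one. Replacing the three middle factors by $p$, one at a time, we find $\norm{D_\Omega}\le\frac\pi{32}+\frac\pi{16}+\frac\pi{32}$, which is Eq.~\eqref{eq:small}.

Let $I_k$ be the complement of $\Gamma_k$, so that $I=I_{k_*}$. It is a union of plaquette interiors, which a range-one operator does not couple to each other. For $k\le k_*$, the matrix $D_{I_k}$ is thus a direct sum of blocks obeying Eq.~\eqref{eq:small}. For $|z|\le2$ this gives $\norm{(1+zD_{I_k})^{-1}}\le(1-\pi/4)^{-1}<5$, and by Eq.~\eqref{eq:LfromD},
\begin{equation}
\label{eq:interior}
\norm{L_{I_kI_k}(z)^{-1}}\lesssim1 .
\end{equation}

\subsection{Decimation}
By Eq.~\eqref{eq:interior}, the Schur complement of $L$ onto $\Gamma_k$ exists for all $k\le k_*$ and $|z|\le2$. Call it $L^{(k)}$. Its block on $X=I_{k+1}\setminus I_k$ is the Schur complement of $L_{I_{k+1}I_{k+1}}$ onto $X$, so
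\begin{equation}
\label{eq:quotient}
\det L_{I_{k+1}I_{k+1}}=\det L_{I_kI_k}\,\det L^{(k)}_{XX}.
\end{equation}
Hence $L^{(k)}_{XX}$ is invertible for $k<k_*$. Eliminating $I_k$ and then $X$ is the same as eliminating $I_{k+1}$, so these matrices obey Eq.~\eqref{eq:RG}.

Equations~\eqref{eq:quotient} and \eqref{eq:detL} show that
\begin{equation}
f(z)=\ln|\det L_{II}(z)|=f(0)+\re G(z).
\end{equation}
The identity $\det L=\det L_{II}\det S$ then gives Eq.~\eqref{eq:factor}. The Schur complement and block inversion formulas, combined with Eq.~\eqref{eq:interior} and $\norm L\lesssim d^{-1}$, yield for $|z|\le2$
\begin{gather}
\norm S\lesssim d^{-2},\label{eq:Snorm}\\
\norm{S^{-1}}\le\norm{L^{-1}}\lesssim1+d^{-2}\norm{S^{-1}}.\label{eq:Sinv}
\end{gather}
Here $L$ is invertible exactly when $S$ is.

Two sites are coupled in $L^{(k)}$ only if they lie on the border of a common plaquette of $\Gamma_k$. This implies that $L^{(k)}$ has range one on the coarse lattice and that distinct crosses are uncoupled. A cross and the border around it contain ${\cal O}(2^k\nu)$ orbitals. The inverse and determinant of an $R\times R$ matrix cost ${\cal O}(R^\omega)$ operations~\cite{BH}. Since $\omega>2$, all RG steps at all $T$ points together cost
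\begin{equation}
\label{eq:RGcost}
T\sum_{k<k_*}(n/2^{k+1})^2\,{\cal O}\big((2^k\nu)^\omega\big)={\cal O}(n^\omega\lambda^{2\omega+1}).
\end{equation}
The final matrix $S$ has dimension at most $64n\nu$.

\section{Structure and Accuracy: Base Solver}
\subsection{Interpolation}
Expand $S(z)=\sum_iS_iz^i$. Cauchy's estimate on $|z|=2$ and Eq.~\eqref{eq:Snorm} give $\norm{S_i}\lesssim2^{-i}d^{-2}$. The coefficient $\tilde S_j$ is the sum of all $S_i$ with $i\equiv j$ modulo $T$. Since $2^{-T}=d^6$, for $|z|\le1$ we obtain
\begin{equation}
\label{eq:Serr}
\norm{\tilde S(z)-S(z)}\le2\sum_{i\ge T}\norm{S_i}\lesssim d^4 .
\end{equation}

Similarly $G(z)=\sum_{i\ge1}G_iz^i$, where $|G_i|=|\Tr D_I^i|/i\le N2^{-i}$. The $j$th term of Eq.~\eqref{eq:hilbert} equals $\sum_{i\equiv j}G_i+\sum_{i\equiv-j}G_i^*$. Apart from $G_j$ itself, only indices $i>T/2$ occur, and each occurs for at most one $j$. Therefore
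\begin{equation}
\label{eq:Gerr}
|\tilde G-G(1)|\le2\sum_{i\ge T/2}|G_i|\le4Nd^3\le4d^2 .
\end{equation}

\subsection{Evaluating the Phase and the Acceptance Conditions}
We need two classical facts. The characteristic polynomial of an $R\times R$ matrix can be found in ${\cal O}(R^\omega\log R)$ operations~\cite{KG}. For real polynomials of degree at most $R$, Sturm sequences give the number of distinct zeros in an interval, and the Cauchy index of a ratio, in ${\cal O}(R^2)$ operations~\cite{BPR}. The Cauchy index ${\rm Ind}$ counts jumps from $-\infty$ to $+\infty$ minus jumps in the opposite direction.

To find $\Phi[\tilde S]$, we compute the polynomial $\chi(z)=\det(1+zK)$. If necessary, we multiply it by a constant so that $\re\chi\ne0$ at $z=0$ and $z=1$. Then
\begin{equation}
\Phi[\tilde S]=\Big[\arctan\frac{\im\chi}{\re\chi}\Big]_0^1-\pi\,{\rm Ind}_0^1\frac{\im\chi}{\re\chi}.
\end{equation}

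The first condition in Eq.~\eqref{eq:tests} says that $H^2-d^2$ is positive definite. This matrix has range one after grouping $2\times2$ sites. A Hermitian matrix is positive definite exactly when a diagonal block and its Schur complement both are. Applied recursively, this criterion tests a dense $R\times R$ block in ${\cal O}(R^\omega)$ operations. Applied along the decimation~\eqref{eq:RG}, stopping at the first failure, it tests $H^2-d^2$ in ${\cal O}(n^\omega)$ operations.

For the second condition we use a level-set test in the manner of Byers~\cite{Byers}. For real $z$, the matrix $F(z)=\tilde S(z)^\dagger\tilde S(z)-d^4$ is a Hermitian polynomial of degree less than $2T$. By continuity of its eigenvalues, the condition holds exactly when $F(0)$ is positive definite and $\det F(z)$ has no zero in $[0,1]$. We obtain $\det F(z)$ from a companion matrix, as in Eq.~\eqref{eq:companion}, and count its zeros.

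Both companion matrices have dimension ${\cal O}(Tn\nu)={\cal O}(n\lambda^3)$. Their characteristic polynomials cost ${\cal O}(n^\omega\lambda^{3\omega+1})$ operations. This dominates Eq.~\eqref{eq:RGcost}, as well as the ${\cal O}(T^2)$ matrix sums and products needed to form $\tilde S$ and $F$.

\subsection{Proof of Result 1}
\label{app:proof}
Let $F_1(z)$ and $F_2(z)$ be continuous families of $R\times R$ matrices on $[0,1]$, with $\norm{F_1^{-1}}\norm{F_2-F_1}\le\eta\le\frac12$ throughout. Then $F_2$ is invertible, and $\Tr\log(F_1^{-1}F_2)$ is a continuous logarithm of $\det F_2/\det F_1$ with modulus at most $2R\eta$. Hence
\begin{equation}
\label{eq:compare}
|\Phi[F_2]-\Phi[F_1]|\le4R\eta .
\end{equation}
Also, if $\sigma(H)>d$, then Eq.~\eqref{eq:r} gives $\norm{p_j-P_j}\le2d^6$. Comparing the ten factors in Eqs.~\eqref{eq:loop} and \eqref{eq:D},
\begin{equation}
\label{eq:Derr}
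\norm{D-(W-1)}\le20d^6 .
\end{equation}

We first show that an accepted output is correct. Assume Eq.~\eqref{eq:tests}, and let $0\le z\le1$. We have $\norm{\tilde S^{-1}}<d^{-2}$, so Eqs.~\eqref{eq:Serr} and \eqref{eq:compare} give $\norm{S^{-1}}\le2d^{-2}$ and
\begin{equation}
|\Phi[S]-\Phi[\tilde S]|\lesssim nd^2\le d .
\end{equation}
Equations~\eqref{eq:Sinv} and \eqref{eq:DfromL} now give $\norm{(1+zD)^{-1}}\lesssim d^{-4}$. By Eqs.~\eqref{eq:Derr} and \eqref{eq:compare}, the family $1+z(W-1)$ is invertible, so $\Ch$ is defined, and
\begin{equation}
|2\pi\Ch-\Phi[1+zD]|\lesssim Nd^2\le d .
\end{equation}
Finally, Eq.~\eqref{eq:factor} gives $\Phi[1+zD]=\im G(1)+\Phi[S]$. Together with Eq.~\eqref{eq:Gerr}, these estimates show that the number~\eqref{eq:output} differs from $\Ch$ by $\lesssim d$, which is less than $1/2$. Rounding yields $\Ch$.

Next, suppose that $d<\delta$. The first condition in Eq.~\eqref{eq:tests} holds by definition. Equations~\eqref{eq:margin} and \eqref{eq:Derr} give $\norm{(1+zD)^{-1}}\le2/d$ on $[0,1]$. Then Eqs.~\eqref{eq:LfromD} and \eqref{eq:Sinv} give $\norm{S^{-1}}\lesssim d^{-1}$, and Eq.~\eqref{eq:Serr} gives $\norm{\tilde S^{-1}}\lesssim d^{-1}$. Thus $d^2\norm{\tilde S^{-1}}\lesssim d$ is less than one, which is the second condition.

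The doubling of $\lambda$ therefore stops at $\lambda={\cal O}(\log(n/\delta))$. The cost bounds of successive trials grow geometrically, so their sum is of the order of the last one. This proves Eq.~\eqref{eq:cost}.

\section{Properties of Exact RG Networks}
\label{app:limits}
\subsection{Embedding a Dense Matrix}
We begin with the two-band Chern insulator~\cite{QWZ}
\begin{equation}
H_{\rm c}=\tau_x\sin k_x+\tau_y\sin k_y+\tau_z(1-\cos k_x-\cos k_y),
\end{equation}
where the $\tau$ are Pauli matrices. It satisfies $H_{\rm c}^2\ge1$, and its bands have Chern numbers $\pm1$. On a $J\times J$ torus, the matrix $W$ of either band is diagonal in momentum. Its nontrivial eigenvalues are the products of four Bloch overlaps around the plaquettes of the momentum grid. These tend uniformly to 1 as $J\to\infty$. Their phases sum to $2\pi$ times the lattice Chern number of Ref.~\cite{FHS}, up to an overall orientation, and that integer converges to the Chern number.

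We can thus fix a power of two $J\ge256$ for which both bands have $\norm{W-1}\le1/8$ and opposite Bott indices $\pm1$. Reversing the sign of $H_{\rm c}$ if needed, we let the lower band have index $+1$. In real space we write
\begin{equation}
H_{\rm c}=\sum_{\bR}\sum_{\be=0,\hat x,\hat y}|\bR\rangle\langle\bR+\be|\otimes t_\be+\text{H.c.}
\end{equation}

Let $\ell=n/J$ and $1\le m\le\ell/2$. Let $A_1,A_2$ be Hermitian $m\times m$ matrices of norm at most 2, whose sum $A$ obeys $\sigma(A)\ge\gamma$ for some $0<\gamma\le1$. We now build a 16-orbital Hamiltonian with
\begin{equation}
\label{eq:embed}
\Ch=\sig A,\qquad\delta\ge c_0\gamma^2n^{-4},
\end{equation}
where $\sig$ is the signature and $c_0>0$ is an absolute constant.

For each $\bR\in\mathbb Z_J^2$, $0\le a<m$, and $s\in\{1,2\}$, we draw a graph in the square $\ell\bR+[0,2\ell)^2$. It consists of the four vertical lines $x\equiv a$ and the four horizontal lines $y\equiv a$, modulo $\ell/2$. A line occupies the orbital labeled by its direction, by $s$, and by $\bR$ modulo 2, which requires $2\cdot2\cdot4=16$ orbitals. Vertical and horizontal lines of the same graph are joined by an on-site edge wherever they cross. The graphs are disjoint and connected, and each has $16\ell$ vertices of degree at most three.

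Let $H_{\rm w}$ be the sum of the graph Laplacians, plus the identity on unused orbitals. Then $0\le H_{\rm w}\le6$. Its kernel, with projector $\Pi$, is spanned by the normalized constant vectors $|\bR,a,s\rangle$ on the graphs. All other eigenvalues are at least $\Delta=(16\ell)^{-2}$. Indeed, a real unit vector of zero mean on one graph changes by at least $(16\ell)^{-1/2}$ along some path of length less than $16\ell$, and the Cauchy--Schwarz inequality gives the bound.

Next we define an on-site coupling $Y$. At the site $\ell(\bR+\be)+(a,b)$, a vertical line of the graph $(\bR,a,s)$ meets a horizontal line of $(\bR+\be,b,s')$. We give $Y$ the matrix element $(A_1)_{ab}(t_\be)_{ss'}$ between these two orbitals. We do the same with $A_2$ at the site shifted by $(\ell/2,\ell/2)$, and add the Hermitian conjugate. The norm of $Y$ is at most an absolute constant $y_0$, and
\begin{equation}
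\Pi Y\Pi=(16\ell)^{-1}A\otimes H_{\rm c}.
\end{equation}
Put $\gamma'=\gamma/(16\ell)$ and $\epsilon=c_1\gamma'\Delta$, with $c_1$ a small absolute constant. Our Hamiltonian is $H=(H_{\rm w}+\epsilon Y)/7$, which has range one and norm at most one.

\subsection{Index of the Embedded Matrix}
We compare $7H$ with $H'=H_{\rm w}+\epsilon\Pi Y\Pi$. The latter commutes with $\Pi$, and $|H'|$ is at least $\epsilon\gamma'$ on the range of $\Pi$ and at least $\Delta$ on its complement. For $c_1$ small enough, the matrix $\Sigma=\epsilon|H'|^{-1/2}(Y-\Pi Y\Pi)|H'|^{-1/2}$ therefore obeys
\begin{equation}
\norm\Sigma\le2y_0\sqrt{\epsilon/(\gamma'\Delta)}+y_0\epsilon/\Delta\le1/100 .
\end{equation}
The path $H(t)=|H'|^{1/2}(\sgn H'+t\Sigma)|H'|^{1/2}$, $0\le t\le1$, connects $H'$ to $7H$, and $\sigma(H(t))\ge0.99\,\epsilon\gamma'$ along it.

To control the Fermi projector $P(t)$ of $H(t)$, let ${\cal R}_\xi=|H'|^{1/2}(H'-i\xi)^{-1}$ for real $\xi$. The resolvent identity gives
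\begin{multline}
(H(t)-i\xi)^{-1}-(H'-i\xi)^{-1}\\
=-{\cal R}_\xi\,t\Sigma\,\big(1+|H'|^{1/2}{\cal R}_\xi\,t\Sigma\big)^{-1}{\cal R}_\xi .
\end{multline}
Since $\norm{|H'|^{1/2}{\cal R}_\xi}\le1$, the factor between the two outer ${\cal R}_\xi$ has norm at most $1/99$. The left side integrates over $\xi$ to $\pi[\sgn H(t)-\sgn H']$. Moreover, ${\cal R}_\xi$ is normal and $\int{\cal R}_\xi^\dagger{\cal R}_\xi\,d\xi=\pi$. The Cauchy--Schwarz inequality then gives $\norm{P(t)-P(0)}\le1/198$.

We deform the positions at the same time. Squares with equal $\bR$ modulo 2 tile the torus, so each orbital belongs to exactly one square. An orbital at $\ell\bR+{\bf x}$, with ${\bf x}\in[0,2\ell)^2$, is assigned the position $\ell\bR+t{\bf x}$. The resulting $u(t)$ and $v(t)$ stay within $4\pi/J$ of their values at $t=0$.

Let $W(t)$ be built from $P(t)$, $u(t)$, and $v(t)$. At $t=0$ the occupied states are those of $A\otimes H_{\rm c}$ on the $J\times J$ torus. They comprise one lower band for each positive eigenvalue of $A$ and one upper band for each negative eigenvalue. The index at $t=0$ is thus $\sig A$, and $\norm{W(0)-1}\le1/8$. The expression $W=1-P+PvPuPv^\dagger Pu^\dagger P$ contains six projectors and four unitaries, so
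\begin{equation}
\norm{W(t)-1}\le\frac18+\frac6{198}+\frac{16\pi}J<\frac12 .
\end{equation}
The index is a continuous integer along this path, and is therefore constant. At $t=1$ we also have $\sigma(1+z(W-1))\ge\frac12$ on $[0,1]$, and $\sigma(H)\ge\epsilon\gamma'/8=c_1\gamma^2(16\ell)^{-4}/8$. This proves Eq.~\eqref{eq:embed}.

\subsection{Proofs of Results 2 and 3}
For Result~2 we use the Borsuk--Ulam theorem, as is customary for lower bounds on continuous encodings~\cite{DHM}. It states that a continuous map from the sphere $S^j$ to $\mathbb R^j$ takes the same value at some pair of antipodal points.

Set $m=\rho2^k$ and $\gamma=1$, so that the hypothesis in Eq.~\eqref{eq:width} reads $\ell\ge6m$. The matrix $A_1$ enters $H$ only in the $J^2$ patches $\ell\bR+[0,m)^2$, and $A_2$ only in their translates by $(\ell/2,\ell/2)$. Patches of different kinds are more than $2m$ apart. A site $\bf x$ of layer $k$ depends only on inputs at distance less than $m$ from $2^k{\bf x}$, so it cannot see both kinds. At most $(3\rho)^2J^2$ sites of this layer see a patch of the first kind. Their channels define a continuous function of $A_1$ alone, with at most $9\rho^2J^2w_k$ real components.

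If Eq.~\eqref{eq:width} fails, this number is at most $m^2-1$. The Hermitian matrices of norm one form a sphere of dimension $m^2-1$. There is thus a matrix $A_*$ of norm one for which $A_1=A_*$ and $A_1=-A_*$ give the same channels. Let $\psi$ be a unit eigenvector of $A_*$ with eigenvalue $\pm1$, and choose $A_2=2(1-\psi\psi^\dagger)$. Both $A_2+A_*$ and $A_2-A_*$ are at least 1 on the complement of $\psi$, while on $\psi$ they have opposite eigenvalues $\pm1$. By Eq.~\eqref{eq:embed}, the two samples have margins of at least $c_0n^{-4}$ and Bott indices that differ by 2. Yet they produce the same layer $k$, so the network is wrong on one of them. This proves Result~2.

For Result~3, take $A_1=A$ and $A_2=0$, and let $\ell$ be the smallest power of two with $\ell\ge2m$. Then $n={\cal O}(m)$, and $H$ can be written down in ${\cal O}(m^2)$ operations. By Eq.~\eqref{eq:embed}, its Bott index is $\sig A$, and $\log(n/\delta)={\cal O}(1+\log(m/\gamma))$. The assumed algorithm then finds the signature at the stated cost.

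\begin{thebibliography}{99}
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{LH} T. A. Loring and M. B. Hastings, Disordered topological insulators via $C^*$-algebras, EPL \textbf{92}, 67004 (2010).
\bibitem{HL} M. B. Hastings and T. A. Loring, Ann. Phys. \textbf{326}, 1699 (2011).
\bibitem{Toniolo} D. Toniolo, On the Bott index of unitary matrices on a finite torus, arXiv:1708.05912.
\bibitem{Review} D.-W. Zhang and L.-Z. Tang, Recent progress on disorder-induced topological phases, arXiv:2601.13619.
\bibitem{Guide} T. A. Loring, A guide to the Bott index and localizer index, arXiv:1907.11791, Secs. 3 and 4.
\bibitem{Fulga} I. C. Fulga, F. Hassler, and A. R. Akhmerov, Phys. Rev. B \textbf{85}, 165409 (2012).
\bibitem{Pseudo} T. A. Loring, K-theory and pseudospectra for topological insulators, Ann. Phys. \textbf{356}, 383 (2015).
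\bibitem{LSB} T. A. Loring and H. Schulz-Baldes, The spectral localizer for even index pairings, J. Noncommut. Geom. \textbf{14}, 1 (2020).
\bibitem{YuanQi} T. Yuan and Y. Qi, Computing free-fermion topology in real space, arXiv:2611.35937.
\bibitem{Varjas} D. Varjas, M. Fruchart, A. R. Akhmerov, and P. M. Perez-Piskunow, Phys. Rev. Research \textbf{2}, 013229 (2020), arXiv:1905.02215.
\bibitem{Antao} T. V. C. Ant\~ao, A. Moustaj, Y. Sun, and J. L. Lado, Tensor network solvers for ultra-large tight-binding Hamiltonians: algorithms and applications, arXiv:2607.00991.
\bibitem{Margalit} G. Margalit, O. Lesser, T. Pereg-Barnea, and Y. Oreg, Renormalization-group-inspired neural networks for computing topological invariants, arXiv:2202.07669.
\bibitem{Alvez} A. Alvez \emph{et al.}, Neural renormalization group flow for percolation, arXiv:2608.26764.
\bibitem{Aoki} H. Aoki, J. Phys. C \textbf{13}, 3369 (1980).
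\bibitem{George} A. George, Nested dissection of a regular finite element mesh, SIAM J. Numer. Anal. \textbf{10}, 345 (1973).
\bibitem{Poles} L. Lin, J. Lu, L. Ying, and W. E, Pole-based approximation of Fermi-Dirac function, arXiv:0906.1319.
\bibitem{SelInv} L. Lin, J. Lu, L. Ying, R. Car, and W. E, Commun. Math. Sci. \textbf{7}, 755 (2009).
\bibitem{Alman} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou, More asymmetry yields faster matrix multiplication, in \emph{Proc. SODA 2025}, arXiv:2404.16349.
\bibitem{NineFourths} OpenAI, An upper bound of 9/4 for the matrix multiplication exponent, preprint (2026), \url{https://github.com/openai/math}.
\bibitem{EK} C. Effenberger and D. Kressner, Chebyshev interpolation for nonlinear eigenvalue problems, BIT \textbf{52}, 933 (2012).
\bibitem{Coupling} Y.-F. Zhang \emph{et al.}, Coupling-matrix approach to the Chern number calculation in disordered systems, Chin. Phys. B \textbf{22}, 117312 (2013).
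\bibitem{TW} L. N. Trefethen and J. A. C. Weideman, The exponentially convergent trapezoidal rule, SIAM Rev. \textbf{56}, 385 (2014).
\bibitem{HMS} J. W. Helton, T. Mai, and R. Speicher, Applications of realizations (aka linearizations) to free probability, J. Funct. Anal. \textbf{274}, 1 (2018).
\bibitem{BH} J. R. Bunch and J. E. Hopcroft, Math. Comp. \textbf{28}, 231 (1974).
\bibitem{KG} W. Keller-Gehrig, Theor. Comput. Sci. \textbf{36}, 309 (1985).
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. (Springer, 2006).
\bibitem{Byers} R. Byers, SIAM J. Sci. Stat. Comput. \textbf{9}, 875 (1988).
\bibitem{QWZ} X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B \textbf{74}, 085308 (2006).
\bibitem{FHS} T. Fukui, Y. Hatsugai, and H. Suzuki, J. Phys. Soc. Jpn. \textbf{74}, 1674 (2005).
\bibitem{DHM} R. A. DeVore, R. Howard, and C. Micchelli, Optimal nonlinear approximation, Manuscripta Math. \textbf{63}, 469 (1989).
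\end{thebibliography}

\end{document}
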